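\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bu}{\bs u}\newcommand{\bv}{\bs v}\newcommand{\bw}{\bs w}
\newcommand{\bx}{\bs x}\newcommand{\by}{\bs y}\newcommand{\bz}{\bs z}
\newcommand{\bg}{\bs g}\newcommand{\bk}{\bs k}\newcommand{\bm}{\bs m}
\newcommand{\bn}{\bs n}\newcommand{\ba}{\bs a}\newcommand{\bb}{\bs b}
\newcommand{\bW}{\bs W}\newcommand{\bE}{\bs E}
\newcommand{\bB}{\bs{\mathcal B}}\newcommand{\bD}{\bs{\mathcal D}}
\newcommand{\bom}{\bs\omega}\newcommand{\bOm}{\bs\Omega}
\newcommand{\bze}{\bs\zeta}\newcommand{\bga}{\bs\gamma}
\newcommand{\bka}{\bs\kappa}\newcommand{\bchi}{\bs\chi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\curl}{\operatorname{curl}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\Proof}{\par\smallskip\noindent\textbf{Proof\,:} }
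\newcommand{\Remark}{\par\smallskip\noindent\textbf{Remark\,:} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\sf
\begin{center}
\textbf{\large The gradient of potential vorticity, a Lorentzian top\\
and finite-time blow-up in a conical inlet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a rotating stratified Euler flow with potential vorticity $q$ and potential temperature $\theta$, the vector $\bB=\nabla q\times\nabla\theta$ carries a quaternion frame. The equations of this frame, due to Gibbon and Holm, contain the non-local pressure Hessian and so do not decide how strongly $\bB$ is stretched. Here they are closed exactly, with no symmetry imposed on the flow, at the tip of a conical inlet of half-angle less than $45^\circ$ in a bounded basin. The closed system is a heavy top on the Lorentz group. For a horizontal inlet, any stable linear stratification and any rate of rotation about the vertical, it shows that an open dense set of small smooth disturbances of the state of rest become singular in finite time. We also construct a $C^1$ solution, with smooth initial velocity and potential vorticity, in which $\bB$ itself blows up, at the tip only and at least as fast as $(T-t)^{-2}$. Its limiting direction is found, and is not an eigenvector of the strain.
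\end{abstract}

\section{\large\textsf{Introduction}}

Two questions about the gradient of potential vorticity (PV) are brought together in this paper. The first is one of closure. Gibbon and Holm \cite{GH} attached an ortho-normal frame to the vector $\bB=\nabla q\times\nabla\theta$ and found its angular velocity. Their theorem takes the pressure Hessian as an input, and they left that input to computation. The second question is whether the stretching of $\bB$, which they compared with that of vorticity, can make it infinite in a finite time.

There is a class of basins in which an exact answer to the first question, for one particle, settles the second. At a conical point of the boundary the wall leaves the velocity gradient only three degrees of freedom, and these are fixed by the vorticity.

\subsection{\textsf{The PV gradient and its quaternion frame}}

The equations, in the notation of \cite{GH}, are
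\begin{equation}\label{euler}
\frac{D\bu}{Dt}+2\bOm\times\bu+a_0\bk\theta=-\nabla p\,,\qquad
\frac{D\theta}{Dt}=0\,,\qquad \dv\bu=0\,,
\end{equation}
where $\bk$ is the vertical unit vector and $a_0\neq0$. Write
\[
\bom=\curl\bu\,,\quad \bze=\bom+2\bOm\,,\quad \bg=-a_0\nabla\theta\,,\quad q=\bze\cdot\nabla\theta\,,
\]
so that $\bg$ is the buoyancy gradient. Ertel's theorem gives $Dq/Dt=0$, and consequently $D\bB/Dt=\ba:=\bB\cdot\nabla\bu$.\footnote{\sf See \cite{GH10}, where this equation is traced to Kurgansky and co-workers.} With $\bb=D\ba/Dt$, and hats denoting unit vectors, form the quaternions
\[
\mathfrak q_a=[\alpha_a,\bchi_a]=\frac{[\bB\cdot\ba,\ \bB\times\ba]}{|\bB|^2}\,,\qquad
\mathfrak q_b=[\alpha_b,\bchi_b]=\frac{[\bB\cdot\bb,\ \bB\times\bb]}{|\bB|^2}\,.
\]
Theorem 1 of \cite{GH} says that, where $\bB\times\ba\ne0$, the frame $(\hat\bB,\hat\bchi_a,\hat\bB\times\hat\bchi_a)$ rotates with the Darboux vector
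\begin{equation}\label{darboux}
\bD_a=\frac{\bB\times\ba}{|\bB|^2}+\frac{(\bB\times\ba)\cdot\bb}{|\bB\times\ba|^2}\,\bB\,.
\end{equation}
The difficulty is that $\bb$ contains $-P\bB$, where $P=\nabla^2p$ is the pressure Hessian.

\subsection{\textsf{Closures, stretching and singularities}}

The usual response is to model $P$, as in the restricted Euler approximation and its relatives; see \cite{GH07}, and \cite{SM} for stratified flow. An exact closure is known for velocity and temperature fields that are linear throughout an ellipsoid. These obey the equations of a heavy top \cite{Dol}, but their PV is uniform, so $\bB=0$.

Much has been learned about singularities since \cite{GH}. For a homogeneous fluid, Elgindi \cite{El} found blow-up with H\"older continuous vorticity, and blow-up from smooth data without boundaries has been obtained in the recent preprints \cite{OAI,ABC}. These flows have no buoyancy. Chen and Hou \cite{CH} proved blow-up from smooth data, at a wall, for planar Boussinesq and axisymmetric Euler flows. Under either symmetry, however, $\bB$ is a materially conserved multiple of the generator of the symmetry. A singularity of $\bB$ needs a different kind of flow.

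The closest work is that of Elgindi and Jeong, on planar Boussinesq flow in a sector \cite{EJ1} and homogeneous Euler flow in a fundamental domain of the octahedral group \cite{EJ2}. We take from them the principle that, in a sharp enough corner, the linear part of a solution evolves by itself and can force blow-up. What is added here is the closure for a circular cone with both rotation and stratification, a monotone quantity that works at every rotation rate, and a construction that keeps the flow regular until $\bB$ diverges. We know of no earlier finite-energy solution of (\ref{euler}) with $a_0\ne0$ for which $\bB$ has been shown to blow up.

\subsection{\textsf{A basin with a conical inlet}}

Fix $0<\phi<\pi/4$ and put
\begin{equation}
\tau=\tan\phi\,,\quad \nu=1-\tau^2\,,\quad L=\operatorname{diag}(-\tau^2,1,1)\,,\quad
J=\operatorname{diag}(2,\nu,\nu)\,,\quad \ip\bx\by=\bx\cdot L\by\,.
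\end{equation}
A vector is \emph{timelike} if $\ip\bx\bx<0$ and \emph{spacelike} if $\ip\bx\bx>0$. The basin $V$ is bounded and convex, and in $|\bx|<2$ it coincides with the cone $\{\ip\bx\bx<0,\ x_1>0\}$ of half-angle $\phi$. Its boundary is smooth except at the \emph{apex} $\bx=0$, and $\bu\cdot\bn=0$ on it.

The directions of $\bk$ and $\bOm$ are at first arbitrary. By the \emph{horizontal inlet} we mean the case $\bk=(0,0,1)$, $2\bOm=f\bk$, with $f$ any real number. Its state of rest is $\bu=0$, $-a_0\theta=N^2x_3$, with $N>0$.

Theorem \ref{closure} closes the frame dynamics at the apex. Theorem \ref{blow} gives a criterion for the closed system to blow up and finds the limiting alignment. Theorem \ref{rest} shows that generic small disturbances of rest come to satisfy the criterion, and Theorem \ref{Bblow} produces the singularity of $\bB$.

\section{\large\textsf{Strong solutions in the basin and their properties}}

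This section collects the analysis that the conical point requires. The norms of $C^{\beta}(\overline V)$, $C^{1,\beta}(\overline V)$ and $L^2(V)$ are written $\|\cdot\|_\beta$, $\|\cdot\|_{1,\beta}$ and $\|\cdot\|_{L^2}$, and $[\,\cdot\,]_\beta$ is the H\"older seminorm. With $V_r=V\cap\{|\bx|<r\}$, we also use a scale-invariant seminorm of the kind employed in \cite{EJ1},
\[
\{w\}=\sup_{0<\rho\le1}\rho^\beta\,[w]_{\beta,\,V\setminus V_\rho}\,.
\]
Constants may depend on $V$, $a_0$ and $\bOm$, and $(\nabla\bu)_{ij}=\partial_ju_i$. Comparing $w$ with its first-order Taylor polynomial within distance $r$ of a point gives
\begin{equation}\label{interp}
\|\nabla w\|_\infty\le C\big(r^{-5/2}\|w\|_{L^2}+r^\beta[\nabla w]_\beta\big)\,,\qquad 0<r\le1\,.
\end{equation}

Call a vector field \emph{admissible} if it is divergence-free and tangent to $\partial V\setminus\{0\}$. If $\bu\in C^1(\overline V)$ is admissible, then $\ip{\bu(r\bs\ell)}{\bs\ell}=0$ for every generator $\bs\ell$ of the cone and all small $r>0$. Letting $r\to0$ gives $\bu(0)=0$, and then $\ip{M\bs\ell}{\bs\ell}=0$ for $M=\nabla\bu(0)$. The symmetric part of $LM$ is therefore a multiple of $L$, and it vanishes because $\operatorname{tr}M=0$. Hence $M\bx=\bm\times L\bx$ for some vector $\bm$. The curl of this field is $J\bm$, so
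\begin{equation}\label{M}
\bu(0)=0\,,\qquad \nabla\bu(0)=M[\bom(0)]\,,\qquad\mbox{where}\quad M[\bom]\,\bx:=(J^{-1}\bom)\times L\bx\,.
\end{equation}
Conversely, each $M[\bom]\bx$ is divergence-free and tangent to the cone. By matching curls, every matrix is the sum of a symmetric matrix and some $M[\bom]$.

\begin{lemma}\label{neumann}
There is $\beta\in(0,1)$, depending only on $\phi$, with the following property. If $d\in C^\beta$, $\bv\in C^{1,\beta}$ and $\int_Vd=\oint_{\partial V}\bv\cdot\bn$, then the $H^1$ solution of $\Delta\psi=d$, $\partial_n\psi=\bv\cdot\bn$ satisfies
\[
\|\nabla\psi\|_{1,\beta}\le C\big(\|d\|_\beta+\|\bv\|_{1,\beta}\big)\,.
\]
\end{lemma}
\Remark Estimates of this type go back to Kondrat'ev \cite{Ko}. A direct proof by Campanato's iteration is short, and shows where the angle $\pi/4$ enters.
\Proof We first show that the least non-zero Neumann eigenvalue $\mu_1$ of the spherical cap $\vartheta<\phi$ exceeds $6$. The function $Y_0=\sin2\vartheta$ solves Legendre's equation of order one with eigenvalue $6$. For smooth $Y\not\equiv0$ with $Y(0)=0$, integration by parts gives
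\[
\int_0^\phi\Big(Y'^2+\frac{Y^2}{\sin^2\vartheta}-6Y^2\Big)\sin\vartheta\,d\vartheta
=\int_0^\phi Y_0^2\big((Y/Y_0)'\big)^2\sin\vartheta\,d\vartheta+2\sin\phi\cot2\phi\;Y(\phi)^2>0\,.
\]
This deals with all eigenfunctions of non-zero azimuthal order. For a non-constant axisymmetric eigenfunction, apply it to the $\vartheta$-derivative, which solves the equation of order one with the same eigenvalue and vanishes at both ends. Thus $\mu_1=\lambda_1(\lambda_1+1)$ with $\lambda_1>2$. Fix $\beta\in(0,1)$ with $2+\beta<\lambda_1$.

Normalise the data so that $\|d\|_\beta+\|\bv\|_{1,\beta}=1$. The energy and Schauder estimates give the result away from the apex. Write $\nabla\bv(0)=A+M[\bom]$ with $A$ symmetric, and set
\[
\psi_1=\psi-\bv(0)\cdot\bx-\tfrac12\bx\cdot A\bx-\tfrac16\big(d(0)-\operatorname{tr}A\big)|\bx|^2 .
\]
Then $\Delta\psi_1=d-d(0)=O(|\bx|^\beta)$, and on the cone $\partial_n\psi_1=(\bv-\bv(0)-\nabla\bv(0)\bx)\cdot\bn=O(|\bx|^{1+\beta})$.

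For $r\le2$ let $\psi_2$ minimise the Dirichlet integral on $V_r$ among functions equal to $\psi_1$ on $|\bx|=r$. Testing with $\psi_1-\psi_2$, and using the scaled Poincar\'e and trace inequalities, gives $\|\nabla(\psi_1-\psi_2)\|_{L^2(V_r)}\le Cr^{5/2+\beta}$. Expansion in the eigenfunctions of the cap gives $\|\nabla\psi_2\|_{L^2(V_{r/2})}\le2^{-\lambda_1-1/2}\|\nabla\psi_2\|_{L^2(V_r)}$. Therefore
\[
\|\nabla\psi_1\|_{L^2(V_{r/2})}\le2^{-\lambda_1-1/2}\|\nabla\psi_1\|_{L^2(V_r)}+Cr^{5/2+\beta}.
\]
Since $\lambda_1>2+\beta$, iteration yields $\|\nabla\psi_1\|_{L^2(V_r)}\le Cr^{5/2+\beta}$. The rescaled local Schauder estimate on the shell $V_r\setminus V_{r/4}$ now gives $|\nabla\psi_1|\le Cr^{1+\beta}$, $|\nabla^2\psi_1|\le Cr^\beta$ and $[\nabla^2\psi_1]_\beta\le C$. Together these bound $\nabla\psi_1$ in $C^{1,\beta}$ up to the apex.\done

Costabel and McIntosh \cite[Corollary 3.4 and Remark 3.5]{CM} construct, on any bounded domain starlike with respect to a ball, a bounded linear map $\mathcal R:C^\beta\to C^{1,\beta}$ with $\curl\mathcal R\bom=\bom$ whenever $\dv\bom=0$. Correcting $\mathcal R\bom$ by a gradient from Lemma \ref{neumann} shows that each divergence-free $\bom\in C^\beta$ is the curl of exactly one admissible $C^{1,\beta}$ field. In the same way,
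\begin{equation}\label{divcurl}
\|\bw\|_{1,\beta}\le C\big(\|\curl\bw\|_\beta+\|\dv\bw\|_\beta\big)\qquad\mbox{if}\quad\bw\cdot\bn=0\,.
\end{equation}

A \emph{strong solution} of (\ref{euler}) is one for which $(\bu,\theta)$ is continuous in time in $C^1(\overline V)$ and locally bounded in time in $C^{1,\beta}(\overline V)$. Its flow map is $X$, and $F=\nabla X$. A subscript $0$ on a field denotes its initial value.

\begin{lemma}\label{lwp}
Data in $C^{1,\beta}$, with $\bu_0$ admissible, have a unique maximal strong solution on an interval $[0,T^*)$, and its pressure is $C^{2,\beta}$ in space. Moreover\,:
\begin{enumerate}
\item[(i)] If $|\bze_0|,|\bg_0|\le R$ and $|F|\le R$ on $[0,T]$, then on that interval
\[
\|\bu\|_{1,\beta}+\|\bg\|_\beta\le C(R,T)A_0\,,\qquad A_0:=1+[\bze_0]_\beta+[\bg_0]_\beta\,.
\]
In particular, if $T^*<\infty$ then $F$ is unbounded and $\int_0^{T^*}\|\nabla\bu\|_\infty dt=\infty$.
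\item[(ii)] If also $|\nabla\bu|\le R$, then $\{\nabla\bu\}\le C(R,T)\big(1+\{\bze_0\}+\{\bg_0\}\big)$.
\item[(iii)] The $L^2$ distance between two Lipschitz solutions grows on $[0,T]$ by at most a factor depending on $T$ and on the bounds for $\nabla\bu$ and $\nabla\theta$ of one of them.
\end{enumerate}
\end{lemma}
\Proof Let $\bv(t)$ be admissible, continuous in $L^2$ and bounded in $C^{1,\beta}$, hence continuous in $C^1$ by (\ref{interp}). For the moment let $X$ be the flow of $\bv$. It preserves $\overline V$, volume and the apex. Define $\theta$ and $\bze$ by Cauchy's formulae
\begin{equation}\label{cauchy}
\theta\circ X=\theta_0\,,\qquad \bg\circ X=F^{-T}\bg_0\,,\qquad
\bze\circ X=F\Big(\bze_0+\int_0^t\bg_0\times F^T\bk\,dt'\Big).
\end{equation}
Along particle paths these say that
\begin{equation}\label{paths}
\dot\bze=(\nabla\bv)\bze+\bg\times\bk\,,\qquad \dot\bg=-(\nabla\bv)^T\bg\,.
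\end{equation}
As $\bg_0$ and $F^T\bk$ are gradients, $\bze$ is divergence-free. Let $\bu$ be the admissible field with curl $\bze-2\bOm$. With $\mathbb P$ the $L^2$ Leray projector,
\[
\partial_t\bu=-\mathbb P(\bze\times\bv+a_0\theta\bk)\,,
\]
because the time integrals of the two sides lie in the range of $\mathbb P$ and have the same curl. A fixed point of $\bv\mapsto\bu$ therefore solves (\ref{euler}).

For two labels $\bx$ and $\bx'$,
\[
\frac d{dt}\big[F(\bx')^{-1}F(\bx)\big]=F(\bx')^{-1}\big[\nabla\bv(X(\bx))-\nabla\bv(X(\bx'))\big]F(\bx)\,.
\]
If $|F|\le R$ then $|F^{-1}|\le R^2$ and $X$ is bi-Lipschitz, so $[F]_\beta\le C(R)\int_0^t[\nabla\bv]_\beta\,dt'$. Under the hypotheses of (i), (\ref{cauchy}) and (\ref{divcurl}) then give
\begin{equation}\label{linear}
\|\bu\|_{1,\beta}+\|\bze\|_\beta+\|\bg\|_\beta\le C(R,T)\Big(A_0+\int_0^t[\nabla\bv]_\beta\,dt'\Big).
\end{equation}
For small $T$ the map $\bv\mapsto\bu$ thus preserves a large ball of $L^\infty(0,T;C^{1,\beta})$, and this ball is closed in $C([0,T];L^2)$. For two inputs $\bv$ and $\bv'$, with differences denoted by $\delta$, integration by parts gives
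\begin{align*}
\tfrac12\tfrac d{dt}\|\delta\bu\|_{L^2}^2&=-\int_V\delta\bu\cdot\big((\nabla\bv)\delta\bu+\bze'\times\delta\bv+a_0\,\delta\theta\,\bk\big)\,,\\
\tfrac12\tfrac d{dt}\|\delta\theta\|_{L^2}^2&=-\int_V\delta\theta\;\delta\bv\cdot\nabla\theta\,.
\end{align*}
So the map is a contraction for a time that depends only on the norm of the data. For two solutions $\delta\bv=\delta\bu$ and the term in $\bze'$ vanishes, which proves (iii) and uniqueness. Gronwall's inequality in (\ref{linear}) proves (i).

For (ii), note that $|X(\bx)|$ is comparable with $|\bx|$. The same argument therefore bounds $\{\bze\}$ by $C\big(1+\{\bze_0\}+\{\bg_0\}+\int_0^t\{\nabla\bu\}\,dt'\big)$. Apply (\ref{divcurl}) to $\bu$ times a cut-off that vanishes on $V_{\rho/2}$ and equals one off $V_\rho$. Since $|\bu|\le R|\bx|$, the result is $\{\nabla\bu\}\le C(\{\bze\}+R)$, and Gronwall's inequality applies again.

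Finally, $\Delta p=-\operatorname{tr}(\nabla\bu)^2-\dv(2\bOm\times\bu+a_0\theta\bk)$ lies in $C^\beta$. To use Lemma \ref{neumann} we need a $C^{1,\beta}$ field with the same normal component as $\bu\cdot\nabla\bu$. Away from the apex this component is $-\bu\cdot(\nabla\bn)\bu$, which is $C^{1,\beta}$. On the cone, $\ip{\bu\cdot\nabla\bu}{\bx}=-\ip\bu\bu$, so with $M=\nabla\bu(0)$ we may take
\[
M^2\bx-\ip{\bu-M\bx}{\bu+M\bx}\,L\bx/|L\bx|^2 .
\]
This is $C^{1,\beta}$ because $\bu-M\bx$ is $C^{1,\beta}$ and vanishes at $0$ together with its gradient. A partition of unity joins the two fields.\done

Formulae (\ref{cauchy}) give $q\circ X=q_0$. Hence, when $q_0\in C^1(\overline V)$,
\begin{equation}\label{push}
\nabla q\circ X=F^{-T}\nabla q_0\,,\qquad \bB\circ X=F\bB_0\,.
\end{equation}
Because the bound in (i) is linear in $A_0$, a solution tolerates perturbations whose H\"older norm is large.

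\begin{lemma}\label{pert}
Let a strong solution on $[0,T]$ have $|\nabla\bu|\le\Lambda$ and $|\bg_0|\le\Lambda$. There is $C_*(\Lambda,T)\ge2$, non-decreasing in $\Lambda$, with the following property. Let $0<\delta\le1/C_*$, and let $r>0$ be small enough, depending on $\delta$ and on the solution. If the data are changed by at most $\delta r^{5/2}$ in $L^2$ and $\delta r^{-\beta}$ in $C^{1,\beta}$, then the new solution $\bu'$ exists on $[0,T]$ and $|\nabla\bu'-\nabla\bu|\le C_*\delta$.
\end{lemma}
\Proof By (\ref{interp}) the initial gradients change by at most $C\delta\le1$. Take $r$ so small that $A_0\le\delta r^{-\beta}$. As long as $|\nabla\bu'|\le\Lambda+2$, parts (i) and (iii) of Lemma \ref{lwp} give $\|\bu'-\bu\|_{1,\beta}\le C\delta r^{-\beta}$ and $\|\bu'-\bu\|_{L^2}\le C\delta r^{5/2}$, with $C=C(\Lambda,T)$. Then (\ref{interp}) gives $|\nabla\bu'-\nabla\bu|\le C_*\delta\le1$. The bound $\Lambda+2$ is never reached, and the solution continues to time $T$.\done

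In particular, existence on $[0,T]$ is an open condition on data in $C^{1,\beta}$, and $\nabla\bu$ and $F$ depend continuously on the data in the uniform norm.

\section{\large\textsf{The ortho-normal frame at the apex}}

By (\ref{M}) the apex is itself a fluid particle. In this section every field is evaluated there, a dot denotes $d/dt$, and
\[
\bm=J^{-1}\bom\,,\qquad M=M[\bom]\,,\qquad \bga=L^{-1}\bg\,,\qquad K=\tfrac12\tau\,\bom\cdot J^{-1}\bom\,.
\]

\begin{theorem}[Closed alignment dynamics]\label{closure}
For every strong solution, and any $\bk$ and $\bOm$,
\begin{equation}\label{top}
\dot\bom=\bm\times L\bze+\bg\times\bk\,,\qquad \dot\bg=L(\bm\times\bg)\,.
\end{equation}
With $\dot\bom$ given by (\ref{top}), the pressure Hessian is
\begin{equation}\label{hess}
P\bx=(\bg\cdot\bx)\bk-M[\dot\bom]\bx-M^2\bx-2\bOm\times M\bx\,.
\end{equation}
If $q_0\in C^1(\overline V)$, the quaternion frame and its Darboux vector (\ref{darboux}) are determined by
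\begin{equation}\label{ab}
\dot\bB=\ba=M\bB\,,\qquad \bb=\big(M[\dot\bom]+M^2\big)\bB\,.
\end{equation}
The quantities $H=K-\tau\bk\cdot\bga$, $\ip\bga\bga$, $\bze\cdot\bg$, $\bB\cdot\bg$ and $\ip\bB\bB$ are constants of this system.
\end{theorem}
\Remark The matrices $M$ generate the Lorentz group of $\ip\cdot\cdot$. Equations (\ref{top}) describe a heavy top on that group, with a rotor that represents the Coriolis force. In contrast with the ellipsoidal model \cite{Dol}, the flow need not be linear. The restriction on $\phi$ is natural, for $J$ is singular at $\phi=\pi/4$.
\Proof Substitution of (\ref{M}) in (\ref{paths}) gives (\ref{top}). Equations (\ref{ab}) follow from (\ref{push}) and $\dot F=MF$. Differentiating the momentum equation with respect to the particle label, and using $\ddot F=(\dot M+M^2)F$, gives (\ref{hess}). Next, $\dot\bga=\bm\times\bg=M\bga$ and $\dot\bze=M\bze+\bg\times\bk$, while $M$ is skew for $\ip\cdot\cdot$. This gives the last four constants. Finally $\dot K=\tau\bm\cdot(\bg\times\bk)=\tau\bk\cdot\dot\bga$.\done

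The Lorentz form has its own vector product, $\bx\wedge\by=\tau^{-1}L\bx\times L\by$, which is that of the split quaternions. It satisfies
\[
\bx\wedge(\by\wedge\bz)=\ip\bx\by\bz-\ip\bx\bz\by\,,\qquad
\ip{\bx\wedge\by}{\bx\wedge\by}=\ip\bx\by^2-\ip\bx\bx\ip\by\by\,.
\]
The first identity implies the Jacobi identity, so $M=(\tau L^{-1}\bm)\wedge{}$ is a derivation of this product. With $\bka=\tau L^{-1}\bk$, the baroclinic torque is $\bg\times\bk=\bga\wedge\bka$.

Suppose that $s^2:=\ip\bga\bga>0$, which means that the tangent plane of the isotherm through the apex cuts the inlet. Take $s>0$ and put
\begin{equation}\label{W}
\bW=\bga\wedge\bze\,,\qquad \bE=s^2\bka-\ip\bga\bka\bga\,,\qquad\mbox{so that}\qquad \dot\bW=M\bW+\bE\,.
\end{equation}
Introduce the constants $\bar q=\bze\cdot\bg/s$ and $\mathcal E=H+\tau s$. Since $\ip\bga\bka=K-\mathcal E+\tau s$ and $\ip\bka\bka\le\tau^2$,
\begin{equation}\label{E}
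-\ip\bE\bE=s^2\big(\ip\bga\bka^2-s^2\ip\bka\bka\big)\ge s^2(K-\mathcal E)^2\qquad\mbox{when}\quad K\ge\mathcal E\,.
\end{equation}
When $\bW$ is timelike, define $y>0$ by $s^2y^2=-\ip\bW\bW$. Then $y^2+\bar q^2=\ip\bze\bze\le\zeta_2^2+\zeta_3^2$, and hence
\begin{equation}\label{Kstar}
K\ge K_*(y):=\frac\tau{2\nu}\Big(\sqrt{y^2+\bar q^2}-2|\bOm|\Big)_+^2\,.
\end{equation}
These inequalities lead to a Riccati inequality for $y$.

\begin{theorem}[Blow-up and limiting alignment]\label{blow}
Suppose that at some time $t_1$ a solution of (\ref{top}) satisfies
\begin{equation}\label{crit}
\ip\bga\bga>0\,,\qquad \ip\bW\bW<0\,,\qquad \ip\bW\bE<0\,,\qquad K_*(y)>\mathcal E\,.
\end{equation}
Then it blows up at a time
\begin{equation}\label{time}
T_0\le t_1+\int_{y(t_1)}^\infty\frac{dy}{K_*(y)-\mathcal E}<\infty\,.
\end{equation}
For the horizontal inlet there is a sign $\sigma=\pm1$ such that, as $t\to T_0$,
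\begin{equation}\label{asym}
(T_0-t)\bom\to\frac{2\nu}\tau(0,\sigma,0)\,,\qquad (T_0-t)^2\bg\to\frac{2\nu}{\tau^2}(-\sigma\tau,0,1)\,.
\end{equation}
If, in addition, $\bB$ solves (\ref{ab}) and is initially timelike and perpendicular to $\bg$, then for some $c>0$
\begin{equation}\label{align}
\begin{gathered}
|\bB|\ge\frac c{(T_0-t)^2}\,,\qquad \hat\bB\to\pm(\cos\phi,\,0,\,\sigma\sin\phi)\,,\\
(T_0-t)\,\mathfrak q_a\to[2,\bs0]\,,\qquad (T_0-t)^2\,\mathfrak q_b\to[6,\bs0]\,.
\end{gathered}
\end{equation}
\end{theorem}
\Remark By (\ref{asym}) the stretching axis of the strain tends to $(1,0,\sigma)/\sqrt2$. Thus $\bB$ diverges at the limiting angle $\pi/4-\phi$ to that axis, while $\bom$ aligns with the intermediate axis. Buoyancy is essential, since $K$ is constant when $\bg=0$.

The open set (\ref{crit}) is non-empty for every $\bk$ and $\bOm$. Take $\bga$ spacelike and nearly null, with $\bk\cdot\bga>s$, and take $\bze$ spacelike with $\ip\bga\bze=0$. Then $\bW$ and $\bE$ are timelike, and the sign of $\bze$ can be chosen to make $\ip\bW\bE<0$. Multiplying $\bg$ by a large factor makes $\mathcal E$ negative.
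\Proof While (\ref{crit}) holds, $\bE$ is timelike by (\ref{E}) and (\ref{Kstar}). The reversed Cauchy--Schwarz inequality for timelike vectors gives $s^2y\dot y=-\ip\bW\bE\ge s^2y(K-\mathcal E)$, so
\begin{equation}\label{ric}
\dot y\ge K-\mathcal E\ge K_*(y)-\mathcal E>0\,.
\end{equation}
As $y$ increases, none of the inequalities (\ref{crit}) can degenerate. Integration gives (\ref{time}).

Now take the horizontal inlet, and let constants depend on the solution. Put $G=(g_2^2+g_3^2)^{1/2}$ and $\bs e=(0,g_3,-g_2)/G$. The constants of motion give
\begin{equation}\label{G}
G^2=s^2+g_1^2/\tau^2\,,\qquad K=H+\tau g_3\,.
\end{equation}
Hence $|\bg|+|\bom|^2+y^2\le CG$, and $G\to\infty$ as $t\to T_0$. From (\ref{top}), $\dot G=-g_1\,\bom\cdot\bs e/\nu$, so $|\dot G|\le(\tau/\nu)G\,|\bom\cdot\bs e|$. Using $\bze\cdot\bg=\bar qs$ we also find
\[
y^2+\bar q^2-(\bze\cdot\bs e)^2=\frac{(\bar qs-\zeta_1g_1)^2}{G^2}-\tau^2\zeta_1^2
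=\frac{\bar q^2s^2-2\bar qs\,\zeta_1g_1-\tau^2s^2\zeta_1^2}{G^2}\,.
\]
The right side is bounded, so $|\bom\cdot\bs e|=y+O(1)$. Since $K\ge\frac\tau{2\nu}(\bom\cdot\bs e)^2+\frac\tau4\omega_1^2$ and $y\ge y(t_1)$, inequality (\ref{ric}) yields
\[
\frac d{dt}\log\frac{y^2}G\ \ge\ \frac{2(K-\mathcal E)}y-\frac\tau\nu|\bom\cdot\bs e|\ \ge\ \frac{\tau\omega_1^2}{2y}-C\,.
\]
But $y^2/G$ is bounded above. It is therefore also bounded away from zero, and $\int_{t_1}^{T_0}\omega_1^2y^{-1}dt<\infty$. Moreover (\ref{ric}) gives $y\le C(T_0-t)^{-1}$, and $|\dot G|\le CG^{3/2}$ gives $G\ge c(T_0-t)^{-2}$. So $G$ and $y^2$ are both comparable with $(T_0-t)^{-2}$.

Regard $\tilde\bom=(T_0-t)\bom$ and $\tilde\bg=(T_0-t)^2\bg$ as functions of $\tilde t=-\log(T_0-t)$. They are bounded and, by (\ref{top}), so are their first two derivatives. Since $\int^\infty\tilde\omega_1^2\,d\tilde t<\infty$, Barbalat's lemma shows that $\tilde\omega_1$ and then $d\tilde\omega_1/d\tilde t$ tend to zero. The equation $\dot\omega_1=g_2+f\omega_2/\nu$ now gives $\tilde g_2\to0$. By (\ref{G}), $g_3\sim G$ and $|g_1|\sim\tau g_3\sim K$. Conservation of $\bze\cdot\bg$ then gives $\tilde\omega_3\to0$, so that $K\sim\tau\omega_2^2/2\nu$.

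The second component of the first equation in (\ref{top}) reduces to $\dot\omega_2\sim-g_1$. Let $\sigma$ be the eventual sign of $\omega_2$. As $|\omega_2|\to\infty$, the eventual sign of $g_1$ is $-\sigma$, and $d|\omega_2|/dt\sim\tau\omega_2^2/2\nu$. This proves (\ref{asym}).

Finally, $\bB\cdot\bg=0$ implies $\mathcal B_2^2+\mathcal B_3^2\ge\mathcal B_1^2g_1^2/G^2$. The positive constant $-\ip\bB\bB$ is therefore at most $\tau^2s^2\mathcal B_1^2/G^2$, which gives $|\bB|\ge cG$. Any limit point $\bs\ell$ of $\hat\bB$ has $\ell_2^2+\ell_3^2\le\tau^2\ell_1^2$ and, by (\ref{asym}), $\ell_3=\sigma\tau\ell_1$. Since $\mathcal B_1$ never vanishes, $\hat\bB$ has the stated limit. By (\ref{top}) and (\ref{asym}), both $(T_0-t)M$ and $(T_0-t)^2\dot M$ tend to the matrix $M_*\bx=2\sigma(x_3/\tau,\,0,\,\tau x_1)$. As $M_*\bs\ell=2\bs\ell$, the limits of the two quaternions follow from (\ref{ab}).\done

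\section{\large\textsf{Singularities near a state of rest}}

From now on the inlet is horizontal. Its state of rest is stable in the energy norm, because $\int_V\big(|\bu|^2+N^{-2}(a_0\theta+N^2x_3)^2\big)$ is conserved. Its gradients behave very differently. Write $z=(\bom,\bg)\in\mathbb R^6$ for the values at the apex, and
\[
z_\eta=\big(\bs0,\,(\eta,0,N^2)\big)\,,
\]
so that $z_0$ represents rest and $z_\eta$ represents tilted isotherms.

\begin{theorem}[Generic blow-up near rest]\label{rest}
For every $f$ and every $N>0$ there are an open neighbourhood $U_0$ of $z_0$ and a closed subset $Z$ of a $C^1$ hypersurface such that each orbit of (\ref{top}) from $U_0\setminus Z$ eventually satisfies (\ref{crit}). For small $\eta\ne0$, $z_\eta\notin Z$. Moreover\,:
\begin{enumerate}
\item[(i)] For $2\le j\le\infty$, an open dense subset of a $C^j(\overline V)$ neighbourhood of the state of rest consists of data with $T^*<\infty$.
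\item[(ii)] For a residual subset of a $C^2(\overline V)$ neighbourhood, $T^*<\infty$ and $\sup_{t<T^*}\|\nabla q\|_\infty=\infty$.
\end{enumerate}
\end{theorem}
\Remark A motionless fluid whose plane isotherms are tilted along the inlet, by any sufficiently small non-zero angle, thus becomes singular in finite time.
\Proof The linearisation of (\ref{top}) at $z_0$ is $\dot\omega_3=\dot g_3=0$ together with
\[
\dot\omega_1=\frac{f\omega_2}\nu+g_2\,,\quad \dot\omega_2=-\frac{f\omega_1}2-g_1\,,\quad
\dot g_1=-\frac{\tau^2N^2\omega_2}\nu\,,\quad \dot g_2=-\frac{N^2\omega_1}2\,.
\]
Its non-zero eigenvalues satisfy $(2\lambda^2+N^2)(\nu\lambda^2-\tau^2N^2)+f^2\lambda^2=0$. For every $f$ this has one positive and one negative root $\lambda^2$, so there is exactly one unstable direction. Let $U$ be a small closed ball about $z_0$, and let $Z$ be the closed set of points whose forward orbits stay in $U$. By the centre-stable manifold theorem \cite{Ke}, $Z$ lies in a $C^1$ hypersurface.

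Consider next the points of $U$ at which $H=-\tau N^2$ and $s\le N^2$. There (\ref{G}) gives $g_3=N^2+K/\tau$ and
\[
g_1^2/\tau^2\ge g_2^2+2N^2K/\tau\,,\qquad\mbox{so}\qquad |z-z_0|\le C|g_1|\,.
\]
Both $M$ and $\bW$ vanish at $z_0$, and $E_1=g_1g_3/\tau$. For $U$ small, (\ref{W}) therefore gives
\[
\operatorname{sgn}(g_1)\,\dot W_1\ge c\,|z-z_0|\,.
\]
Along a forward or backward half-orbit of such points, other than $z_0$ itself, $g_1$ keeps its sign and $W_1$ is bounded. It follows that
\begin{equation}\label{int}
\int|z-z_0|\,dt<\infty\qquad\mbox{and}\qquad z\to z_0\,.
\end{equation}
This forces $s=N^2$. At $z_\eta$ we have $H=-\tau N^2$ and $s^2=N^4-\eta^2/\tau^2$, so $z_\eta\notin Z$.

If no $U_0$ existed, there would be a sequence of points outside $Z$, tending to $z_0$, whose orbits never satisfy (\ref{crit}). The times at which they first reach $\partial U$ tend to infinity. The points reached accumulate at some $z'\in\partial U$, whose backward orbit stays in $U$ and has the constants of motion of $z_0$\,: $s=N^2$, $\bar q=f$ and $\mathcal E=0$. Since (\ref{crit}) is open, we obtain a contradiction by showing that $z'$ satisfies it.

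Let the orbit pass through $z'$ at $t=0$, and let $\dot F=MF$, $F(0)=I$. Then $F$ preserves $\ip\cdot\cdot$ and each half of the double cone. By (\ref{int}), $F^{-1}$ is bounded for $t\le0$ and $\bW\to0$ as $t\to-\infty$. Hence (\ref{W}) gives
\[
\bW(0)=\int_{-\infty}^0F^{-1}\bE\,dt\,.
\]
By (\ref{E}) and the fixed sign of $E_1$, the vector $\bE$ is non-zero and stays in one closed half-cone. It is in the interior whenever $\bom\ne0$. Now $\bom$ cannot vanish identically, for then $z$ would be constant, contrary to (\ref{int}). By convexity $\bW(0)$ lies inside the same half-cone, so it is timelike and $\ip\bW\bE<0$. Lastly $K_*(y)>0=\mathcal E$, because $|\bar q|=2|\bOm|$. This proves the first assertion.

Fix a smooth cut-off $\Gamma$, equal to one on $|\bx|\le1$ and supported in $|\bx|<2$. The field $\nabla(\Gamma\,\bm\cdot\bx)\times L\bx$ is smooth and admissible, with vorticity $J\bm$ at the apex. The continuous linear map from data to $z$ is therefore onto, and so open. Since $T^*\le T_0$ by Theorem \ref{closure}, (i) follows.

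For (ii), take the neighbourhood so small that $|\nabla\theta_0|$ is bounded below. The data for which $\|\nabla q\|_\infty>n$ at some $t<T^*$ form an open set, by (\ref{push}) and Lemma \ref{pert}. By Baire's theorem it suffices to show that this set is dense for each integer $n$.

Take data with $T^*<\infty$, and $\varepsilon>0$. By Lemma \ref{lwp}(i) and $\det F=1$, there are $t<T^*$, an interior label $\bx'$ and a unit vector $\bs\xi$ with $\varepsilon|F^{-T}(\bx',t)\bs\xi|>n$. Choose a trace-free matrix $A$ with $A^T\nabla\theta_0(\bx')=\bs\xi$ and $|A|\le C$. There is a divergence-free quadratic field with curl $A\bx$. Cutting off its vector potential gives a compactly supported divergence-free $\bv$, with $\|\bv\|_{C^2}\le C$ and $\curl\bv=A\bx$ near $0$.

Add $\pm\varepsilon r^2\bv((\bx-\bx')/r)$ to $\bu_0$. This changes $\nabla q_0(\bx')$ by $\pm\varepsilon\bs\xi$. The perturbation is at most $C\varepsilon$ in $C^2$, and it tends to zero in $C^{1,\beta}$ as $r\to0$. So the new solution exists up to time $t$, and its $F$ tends to the old one. For one of the two signs and small $r$, (\ref{push}) gives $\|\nabla q(t)\|_\infty>n$.\done

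Theorem \ref{rest} leaves open the possibility that $T^*<T_0$, in which case the flow breaks down before $\bB$ diverges at the apex. To exclude this we let the tilt of the isotherms increase very slowly towards the tip.\footnote{\sf Slow variation in $\log|\bx|$ is central to \cite{El}, and the addition of one scale at a time is familiar from cascade constructions such as \cite{CMZ}. The estimates used here are different.} This can be done without altering the PV.

\begin{theorem}[Blow-up of $\bB$]\label{Bblow}
For every $f$ and every $N>0$ there are data, arbitrarily close to rest in $C^1(\overline V)$, and a finite $T>0$ with the following properties.
\begin{enumerate}
\item[(i)] $\bu_0$ and $q_0$ belong to $C^\infty(\overline V)$, and $\theta_0\in C^1(\overline V)$ is smooth except at the apex. In particular $\bB_0$ is continuous on $\overline V$.
\item[(ii)] There is a solution $(\bu,\theta)\in C([0,T);C^1(\overline V))$ of (\ref{euler}), unique among Lipschitz solutions. At the apex it satisfies (\ref{asym}) and (\ref{align}) with $T_0=T$, so that $|\bB(0,t)|\ge c(T-t)^{-2}$.
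\item[(iii)] Outside any neighbourhood of the apex, $\nabla\bu$, $\nabla\theta$ and $\bB$ remain bounded as $t\to T$.
\end{enumerate}
\end{theorem}
\Proof \emph{The data.} Let $T_0(\eta)$ be the lifespan of the orbit of (\ref{top}) from $z_\eta$, and let $M_\eta(t)$ be its matrix $M$. The function $T_0$ is lower semicontinuous, infinite at $0$, and finite for small $\eta>0$ by Theorem \ref{rest}. Fix an arbitrarily small $\bar\eta$ with $0<\bar\eta<\min(\frac12,\tau N^2)$. Let $T$ be the minimum of $T_0$ on $[0,\bar\eta]$, and let $\eta_*$ be the least point at which it is attained. Then $T_0(\eta_*)=T$, and
\[
\Lambda(\eta):=\max\{|M_{\eta'}(t)|:\ 0\le\eta'\le\eta,\ 0\le t\le T\}<\infty\qquad\mbox{for}\quad\eta<\eta_*\,.
\]
We use data of the form
\[
\bu_0=\varepsilon\nabla(\Gamma x_2x_3)\times L\bx\,,\qquad -a_0\theta_0=N^2x_3+h(x_1)\,,
\]
with $h=0$ for $x_1\ge\frac12$. The velocity is smooth and admissible. In $V_1$, which contains the part of $V$ where $x_1\le\frac12$, its vorticity is $\varepsilon(2-\tau^2)(0,x_3,x_2)$. The first component vanishes, so $-a_0q_0=N^2\bk\cdot\bze_0$ is smooth and independent of $h$. If $h'(0)=\eta$, the apex starts from $z_\eta$, and
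\begin{equation}\label{B0}
\bB_0(0)=\varepsilon a_0^{-2}(2-\tau^2)N^2\,(N^2,0,-\eta)\,,
\end{equation}
which is timelike for $0\le\eta\le\bar\eta$. By Lemma \ref{pert}, applied to the state of rest, we may fix an arbitrarily small $\varepsilon>0$ for which the solution with $h=0$ exists on $[0,T]$ and has $|\nabla\bu|\le1$.

\emph{The induction.} Starting from $h_0=0$, we construct smooth $h_j$ with $0\le h_j'\le h_j'(0)=\eta_j<\eta_*$, whose solutions $\bu^j$ exist on $[0,T]$ and satisfy
\begin{equation}\label{ind}
|\nabla\bu^j|\le\Lambda(\eta_j)+3-2^{1-j}\,.
\end{equation}
Fix a smooth $\Phi$ with $0\le\Phi'\le1$, $\Phi'(0)=1$ and $\Phi=0$ on $[\frac12,\infty)$. Since $x_1$ is comparable with $|\bx|$ in $V$, there is $c_0\ge1$ such that, for $r\le1$, the function $a_0^{-1}r\Phi(x_1/r)$ is at most $c_0r^{5/2}$ in $L^2$ and $c_0r^{-\beta}$ in $C^{1,\beta}$. Also $\{\Phi'(x_1/r)\}$ is bounded independently of $r$. Set
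\[
\epsilon_j=\eta_*-\eta_j\,,\qquad \delta_j=\frac{\epsilon_j}{c_0\,C_*(\Lambda(\eta_j)+3+N^2,\,T)}\,,\qquad
h_{j+1}=h_j+\delta_jr_j\Phi(x_1/r_j)\,.
\]
Then $\eta_{j+1}=\eta_j+\delta_j<\eta_*$. By Theorem \ref{closure} and continuity, we can choose $\rho_j\le2^{-j}$, smaller than its predecessors, with
\begin{equation}\label{near}
|\nabla\bu^j-M_{\eta_j}|\le\epsilon_j\qquad\mbox{on}\quad V_{\rho_j}\times[0,T]\,.
\end{equation}
For all small $r_j$, Lemma \ref{pert} shows that $\bu^{j+1}$ exists on $[0,T]$ with $|\nabla\bu^{j+1}-\nabla\bu^j|\le\epsilon_j$. As $r_j\to0$, Lemma \ref{lwp} shows that $\{\nabla\bu^{j+1}\}$ stays bounded while $\bu^{j+1}\to\bu^j$ in $L^2$, uniformly in time. The argument for (\ref{interp}), applied near points outside $V_{\rho_j}$, then gives uniform convergence of the gradients there. We may thus fix $r_j\le2^{-j}$ so that, on $[0,T]$,
\begin{equation}\label{two}
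|\nabla\bu^{j+1}-M_{\eta_j}|\le2\epsilon_j\ \ \mbox{in }V_{\rho_j}\,,\qquad
|\nabla\bu^{j+1}-\nabla\bu^j|\le2^{-j}\ \ \mbox{outside }V_{\rho_j}\,.
\end{equation}
Since $2\epsilon_j\le1$, this proves (\ref{ind}) for $j+1$. Moreover $\eta_j\to\eta_*$, for otherwise $\Lambda(\eta_j)$ would be bounded and $\delta_j$ bounded below. So $h_j$ converges in $C^1$ to a function $h$ with $0\le h'\le h'(0)=\eta_*$. It is smooth for $x_1>0$, where the sum is locally finite. This gives (i).

\emph{The limit.} Let $l>j$. Outside $V_{\rho_j}$, (\ref{two}) gives $|\nabla\bu^l-\nabla\bu^j|\le2^{1-j}$. For $\bx\in V_{\rho_j}$, let $i$ be the largest index below $l$ with $\bx\in V_{\rho_i}$. Then (\ref{near}) and (\ref{two}) give
\[
|\nabla\bu^l-\nabla\bu^j|\le3\epsilon_j+2^{-j}+|M_{\eta_i}-M_{\eta_j}|\,.
\]
For each $T'<T$, $M_\eta\to M_{\eta_*}$ uniformly on $[0,T']$ as $\eta\to\eta_*$. Since $\bu^j$ vanishes at the apex, it converges in $C([0,T'];C^1(\overline V))$. So do the flow maps and, by (\ref{cauchy}), the temperatures. The limit solves (\ref{euler}), obeys (\ref{push}), and is unique by Lemma \ref{lwp}(iii). At the apex it follows the orbit from $z_{\eta_*}$, with the timelike initial vector (\ref{B0}). Theorems \ref{rest} and \ref{blow} now give (ii).

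By (\ref{two}), $\nabla\bu$ is bounded up to time $T$ outside each $V_\rho$. So is $\bu$, since the energy is bounded. A particle that is outside $V_{2\rho}$ has therefore been outside $V_\rho$ for a fixed time $c_\rho>0$, or since $t=0$. Before $T-c_\rho$ the velocity gradient is bounded everywhere. Hence $F$ is bounded for such particles, and (iii) follows from (\ref{cauchy}) and (\ref{push}).\done

\section{\large\textsf{Conclusions}}

At the tip of a conical inlet the quaternion frame of \cite{GH} needs no information from the rest of the fluid. The pressure Hessian is given by (\ref{hess}), and the resemblance to a rigid body becomes an exact reduction to a top. Because the group of this top is non-compact, the potential energy is unbounded below, and no rate of vertical rotation stabilises the state of rest in a horizontal inlet. The stretching envisaged in \cite{GH} then makes $\bB$ infinite in finite time, in a flow of finite energy that starts arbitrarily near a stable stratification.

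The results have definite limits. They depend on the conical point, and they give no closure for interior particles or for smooth basins. For generic smooth data near rest we have proved blow-up no later than $T_0$, but not that the first singularity is the one at the apex. Theorem \ref{Bblow} secures that conclusion at the price of an initial temperature that is only $C^1$ at one point, and whether this price can be avoided is left open. Viscosity is not covered either, since it brings higher derivatives into (\ref{paths}) and destroys the closure.

\begin{thebibliography}{99}\small
\bibitem{GH} J. D. Gibbon and D. D. Holm, The gradient of potential vorticity, quaternions and an orthonormal frame for fluid particles, arXiv:1006.3891 (2010).
\bibitem{GH10} J. D. Gibbon and D. D. Holm, The dynamics of the gradient of potential vorticity, \textit{J. Phys. A} \textbf{43}, 172001 (2010).
\bibitem{GH07} J. D. Gibbon and D. D. Holm, Lagrangian particle paths and ortho-normal quaternion frames, \textit{Nonlinearity} \textbf{20}, 1745 (2007).
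\bibitem{SM} N. E. Sujovolsky and P. D. Mininni, From waves to convection and back again: the phase space of stably stratified turbulence, arXiv:1912.03160 (2019).
\bibitem{Dol} F. V. Dolzhansky, \textit{Fundamentals of Geophysical Hydrodynamics}, Springer (2013).
\bibitem{El} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$, \textit{Ann. of Math.} \textbf{194}, 647 (2021).
\bibitem{OAI} OpenAI, Finite time blowup for the Euler equation, preprint (2026).
\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772 (2026).
\bibitem{CH} J. Chen and T. Y. Hou, Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data, I and II, arXiv:2210.07191 and arXiv:2305.05660.
\bibitem{EJ1} T. M. Elgindi and I.-J. Jeong, Finite-time singularity formation for strong solutions to the Boussinesq system, \textit{Ann. PDE} \textbf{6}, 5 (2020); arXiv:1708.02724.
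\bibitem{EJ2} T. M. Elgindi and I.-J. Jeong, The incompressible Euler equations under octahedral symmetry: singularity formation in a fundamental domain, \textit{Adv. Math.} \textbf{393}, 108091 (2021); arXiv:2001.07840.
\bibitem{Ko} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \textit{Trans. Moscow Math. Soc.} \textbf{16}, 227 (1967).
\bibitem{CM} M. Costabel and A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \textit{Math. Z.} \textbf{265}, 297 (2010); arXiv:0808.2614.
\bibitem{Ke} A. Kelley, The stable, center-stable, center, center-unstable, unstable manifolds, \textit{J. Differential Equations} \textbf{3}, 546 (1967); see also M. Shub, \textit{Global Stability of Dynamical Systems}, Springer (1987), Theorem III.7.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\mathbb R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, \textit{Ann. PDE} \textbf{11}, 19 (2025).
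\end{thebibliography}

\end{document}
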